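\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\err}{err}

\title[Minimizers of scale-invariant tangent-point energies]{Compactness, regularity, and minimal prime knots for scale-invariant tangent-point energies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the scale-invariant tangent-point energies ${\rm TP}^{q+2,q}$, $q>1$. We prove that a) the energy of an embedded curve controls its distortion and its global $W^{1+1/q,q}$-norm, b) weak limits of minimizing sequences minimize in their own knot class and are of class $C^{1,\alpha}$ without any exceptional set, and c) every prime knot class contains a minimizer when $q$ is close enough to $1$.

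Part a) rests on a pointwise cone estimate, and b) on a surgery lemma and rotational invariance. For c) we exclude pull-tight by showing that a knotted arc can absorb a small part of the turning of an unknot at almost no cost.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

A knot energy is meant to select a preferred shape in each knot class, namely a minimizer. If the energy is invariant under scaling, the direct method meets an obstruction. A knotted arc can shrink to a point at bounded cost, so the limit of a minimizing sequence may lie in a simpler class. One would like to know what such a limit looks like, and whether this \emph{pull-tight} really occurs.

\subsection*{The M\"obius energy}
For O'Hara's M\"obius energy \cite{OH}, Freedman, He, and Wang \cite{FHW} found minimizers in all prime knot classes. They undo pull-tight by M\"obius transformations. Kusner and Sullivan \cite{KS} conjecture that composite classes contain no minimizer. Regularity of critical points was proved in \cite{BRS16}, and for other scale-invariant O'Hara energies in \cite{BRS19}. Recently Blatt, Gilsbach, Reiter, and von der Mosel \cite{BGRvdM} obtained critical prime knots for the M\"obius energy by minimizing under a symmetry constraint.

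\subsection*{Tangent-point energies}
For an embedded curve $\gamma$ let $r(x,y)=|\gamma(x)-\gamma(y)|$, and let $A(x,y)$ be the sine of the angle between $\gamma'(x)$ and $\gamma(y)-\gamma(x)$. We consider
\[
E(\gamma):={\rm TP}^{q+2,q}(\gamma)=\iint\frac{A(x,y)^q}{r(x,y)^2}\,|\gamma'(x)||\gamma'(y)|\,dx\,dy,\qquad q>1 .
\]
These are the scale-invariant members of the family of \cite{BR}, which goes back to \cite{BO,GM}. Strzelecki and von der Mosel \cite{SvdM} showed that the image of a curve of finite energy is a topological manifold. D\"ohrer and Dohmen \cite{DD} proved that circles are the absolute minimizers for $\frac43\le q\le4$.

Our starting point is the work of Blatt, Reiter, Schikorra, and Vorderobermeier \cite{BRSV}, which we quote in its arXiv numbering. They show that sequences of bounded energy subconverge to a bi-Lipschitz curve. The limit lies in $W^{1+s,q}$ for $s<1/q$, and in $W^{1+1/q,q}_{\rm loc}$ away from a finite set $\Sigma$ (Theorem~1.2). For minimizing sequences the limit is critical away from $\Sigma$ (Theorem~1.6), and for $q\ge2$ it is $C^{1,\alpha}$ away from $\Sigma$ (Theorem~1.7). They leave open the critical Sobolev regularity across $\Sigma$, the removal of $\Sigma$, and regularity for $q<2$. They do not obtain a minimizer in any nontrivial knot class.

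\subsection*{Main results}
Our first result is that \emph{the critical Sobolev norm and the bi-Lipschitz constant are controlled globally}.

\begin{theorem}\label{th:space}
Let $q>1$ and $n\ge2$. There is $C=C(q)$ such that every injective Lipschitz curve $\gamma\colon\R/\Z\to\R^n$ with $|\gamma'|=1$ a.e.\ satisfies
\[
[\gamma']_{W^{1/q,q}(\R/\Z)}^q\le C\,E(\gamma),\qquad |x-y|\le 8e^{CE(\gamma)}\,|\gamma(x)-\gamma(y)| .
\]
Such a curve has finite energy if and only if it is bi-Lipschitz and of class $W^{1+1/q,q}$. Every sequence of such curves with bounded energy has a subsequence which, after translations, converges uniformly and weakly in $W^{1+1/q,q}(\R/\Z)$ to a curve of the same kind. The energy is lower semicontinuous along it.
\end{theorem}

Let $K$ be an oriented tame knot class in $\R^3$, and let $m(K)$ be the infimum of $E$ over the closed $C^1$-curves in $K$. A \emph{long curve} is a $C^1$-embedding $\R\to\R^3$ that runs along one oriented line outside a compact set. Let $\ell(K)$ be the infimum of $E$ over the long curves of class $K$. For unit speed curves we write $g(x)=\int A(x,y)^qr(x,y)^{-2}dy$. The knot class $[\gamma]$ of a curve of finite energy is defined by smoothing, see Section~\ref{s:surgery}.

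Our second result says that \emph{limits of minimizing sequences are minimizers, and all lost energy is carried by lost knots}.

\begin{theorem}\label{th:min}
Let $q>1$, and let $\gamma_k\colon\R/\Z\to\R^3$ be a unit speed minimizing sequence for $m(K)$ that converges to $\gamma$ as in Theorem~\ref{th:space}. After passing to a subsequence there are $N\ge0$ points $x_i$ and nontrivial knot classes $K_i$ such that
\begin{gather*}
K=[\gamma]\#K_1\#\cdots\#K_N,\qquad E(\gamma)=m([\gamma]),\\
g_k\,dx\rightharpoonup g\,dx+\sum_{i=1}^N\ell(K_i)\,\delta_{x_i}.
\end{gather*}
In particular $m(K)=m([\gamma])+\sum_i\ell(K_i)$, and $\gamma$ is critical on all of $\R/\Z$.
\end{theorem}

Next, \emph{critical points are regular for all $q>1$, even at isolated exceptional points}.

\begin{theorem}\label{th:reg}
Let $q>1$, and let $\gamma$ be as in Theorem~\ref{th:space} with $E(\gamma)<\infty$. Let $U\subset\R/\Z$ be open and $\Sigma\subset U$ finite. If $\delta E(\gamma;\varphi)=0$ for all $\varphi\in C_c^\infty(U\setminus\Sigma,\R^n)$, then $\gamma\in C^{1,\alpha}_{\rm loc}(U)$ for some $\alpha=\alpha(n,q)>0$.
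\end{theorem}

\begin{corollary}\label{co:sym}
Let $q>1$. The limit in Theorem~\ref{th:min} belongs to $C^{1,\alpha}(\R/\Z)$. Moreover, suppose that a prime class $K$ contains a $C^1$-curve with $\gamma(x+1/p)=\mathcal R\gamma(x)$ for a rotation $\mathcal R$ of order $p\ge2$, as torus knots do. Then $K$ contains a critical point of class $C^{1,\alpha}$.
\end{corollary}

Our last result is the counterpart of the theorem of Freedman, He, and Wang: \emph{for $q$ near $1$, prime knots do not pull tight}.

\begin{theorem}\label{th:prime}
For every prime knot class $K$ there is $q_K>1$ such that for $1<q<q_K$ we have $N=0$ in Theorem~\ref{th:min}. Hence $m(K)$ is attained by a $C^{1,\alpha}$-curve in $K$.
\end{theorem}

To our knowledge these are the first knotted minimizers for a scale-invariant knot energy without M\"obius invariance.

\begin{remark}
One would like to have Theorem~\ref{th:prime} for all $q>1$, and especially for $q=2$. We neither prove nor disprove this. Our $q_K$ depends on $K$ and is not explicit. For a prime class $K$ and arbitrary $q$, Theorem~\ref{th:min} reduces existence to the strict inequality $m(K)<m(O)+\ell(K)$, where $O$ is the unknot. We do not address existence in composite classes.
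\end{remark}

\subsection*{Outline and comments on the proofs}
Section~\ref{s:prelim} collects Sobolev estimates, with the dependence on $q-1$ found by Bourgain, Brezis, and Mironescu \cite{BBM}. Section~\ref{s:apriori} proves Theorem~\ref{th:space}. The cone estimate used there is a pointwise relative of the flatness estimate of \cite{SvdM}. It replaces the gap argument of \cite{BRSV}.

Sections~\ref{s:surgery} and~\ref{s:min} treat surgery and Theorem~\ref{th:min}. The scheme is familiar from harmonic maps, cf.\ \cite{MS}. Cutting out points of concentration, and the use of symmetry in Corollary~\ref{co:sym}, follow the idea of \cite{BGRvdM}.

Section~\ref{s:reg} proves Theorem~\ref{th:reg}. As for harmonic maps into spheres \cite{H,DLR,S}, the compensation comes from rotational invariance. We exploit it through one test function, a paraproduct in the sense of Bony \cite{Bony}.

Section~\ref{s:prime} proves Theorem~\ref{th:prime} by a strict gluing inequality, in the tradition of Brezis and Coron \cite{BC}. As $q\to1$, the energy behaves like the total curvature divided by $q-1$. Our lower bounds use the length of the curve of chord directions, which is the tool of \cite{DD}. Removing an arc of turning angle $\alpha$ from an unknot saves energy of order $\alpha/(q-1)$. We show that a nearly minimal long knot can be given ends that differ by the angle $\alpha$ at a much smaller cost.

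\subsection*{Notation}
We put $\sigma=q-1$, $u=\gamma'$, and $v(x,y)=\fint_x^yu$. Unless stated otherwise, constants $C,c>0$ depend only on an upper bound for $q$. The interval concentric with $I$ of $k$ times its length is $kI$. Intervals on a closed curve have at most half its length. We write $d\mu=|x-y|^{-2}dx\,dy$ and
\begin{gather*}
Df(x,y)=f(y)-f(x),\qquad \bar Df(x,y)=\fint_x^yf-f(x),\\
[f]_I=\|Df\|_{L^q(I^2,\mu)},\qquad \osc(f,I)=\fint_I\fint_I|Df| .
\end{gather*}
Thus $[f]_I$ is the $W^{1/q,q}$-seminorm.

\section{Preliminaries on Sobolev maps}\label{s:prelim}

The inequality of Jensen and Fubini's theorem give, for $F\ge0$ and $p\ge1$,
\begin{equation}\label{eq:hardy}
\Big\|\fint_x^yF(x,z)\,dz\Big\|_{L^p(I^2,\mu)}\le\|F\|_{L^p(I^2,\mu)} .
\end{equation}
Since $Df(x,y)=\bar Df(x,y)-\bar Df(y,x)$, it follows that $\frac12[f]_I\le\|\bar Df\|_{L^q(I^2,\mu)}\le[f]_I$.

\begin{lemma}\label{la:bbm}
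For a bounded interval $I$ and $0<h\le|I|$,
\begin{equation}\label{eq:bbm}
\int_{I\cap(I-h)}|f(x+h)-f(x)|^q\,dx\le C\sigma h[f]_I^q,\qquad \osc(f,I)^q\le C\sigma[f]_I^q .
\end{equation}
If $\osc(f,I)\le\psi\le\frac12$, then
\begin{equation}\label{eq:cutcost}
\fint_I\int_I\frac{|f(z)-f(s)|}{|z-s|}\,dz\,ds\le C\psi\Big(\log\frac1\psi+1+\sigma[f]_I^q\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $w(h)^q$ be the integral in \eqref{eq:bbm}. The function $w$ is subadditive. For $t=2^{-j}h$ we have $w(h)\le2^jw(t)$. Averaging $w(t)\le w(s)+w(t-s)$ over $s\in(t/3,2t/3)$ therefore gives
\[
\int_{t/3}^{2t/3}w(s)^qs^{-2}\,ds\ge c\,2^{-j\sigma}w(h)^q/h .
\]
Summation over $j\ge0$ proves the first inequality, and integration in $h$ the second. For \eqref{eq:cutcost} let $|I|=1$. Bound $\int|f(x+h)-f(x)|\,dx$ by $w(h)$ if $h\le\psi^q$, and by $2\psi$ otherwise.
\end{proof}

We have $E(\gamma)=\iint\Phi(u(x),v(x,y),u(y))\,d\mu$, where
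\[
\Phi(p,v,p')=|p\wedge v|^q|v|^{-q-2}|p|^{1-q}|p'| .
\]
Note that $p\wedge v=p\wedge(v-p)$. So if all three arguments have length in $[1/D,D]$, then
\begin{equation}\label{eq:phi}
\begin{split}
\Phi&\le C_D|v-p|^q,\\
\big|D\Phi[\dot p,\dot v,\dot p']\big|&\le C_D\big(|v-p|^q(|\dot p|+|\dot v|+|\dot p'|)+|v-p|^\sigma|\dot v-\dot p|\big).
\end{split}
\end{equation}
We also need a cruder bound. Let two curves have speeds in $[\frac12,2]$, and let their chords $z,\tilde z$ at $(x,y)$ satisfy $|\tilde z-z|\le|z|/2$. Then their integrands with respect to $dx\,dy$ differ by at most
\begin{equation}\label{eq:lip}
C|z|^{-2}\big(|\tilde u-u|(x)+|\tilde u-u|(y)+|\tilde z-z|/|z|\big).
\end{equation}

\section{Global a priori estimates: Proof of Theorem~\ref{th:space}}\label{s:apriori}

In this section $\gamma$ is an injective unit speed curve of finite energy, closed or long. We only use points $x$ at which $u(x)$ exists and has length one. For $0<\theta\le\frac12$ put
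\[
\rho_\theta(x)=\inf\{r(x,y):A(x,y)>\theta\},\qquad E_\theta=\iint_{\{A>\theta/2\}}\frac{A^q}{r^2}\,dx\,dy .
\]
Within distance $\rho_\theta(x)$ of $\gamma(x)$, the curve lies in the double cone of half angle $\arcsin\theta$ about $u(x)$.

\begin{lemma}\label{la:cone}
We have
\[
\frac1{\rho_\theta(x)}\le C\theta^{-q-1}\int_{\{A(x,\cdot)>\theta/2\}}\frac{A^q}{r^2}\,dy .
\]
If $0<|y-x|<\rho_\theta(x)$, the angle between $v(x,y)$ and $u(x)$ is at most $\arcsin\theta$.
\end{lemma}

\begin{proof}
Let $A(x,y)>\theta$ and $r=r(x,y)$. Whenever $|y'-y|\le\theta r/4$, we have $A(x,y')>\theta/2$ and $r(x,y')\le2r$. So the integral is at least $c\theta^{q+1}/r$. The two arcs leaving $x$ start in the forward and backward half of the cone. By injectivity they cannot pass through its vertex.
\end{proof}

We call an interval $I$ \emph{$\theta$-flat} if $|\{x\in I:\rho_\theta(x)\le|I|/\theta\}|\le\theta|I|$. By Lemma~\ref{la:cone}, this holds if $\int_Ig\le c\theta^{q+3}$. Consider a family of intervals with lengths $2^jL$, $j\in\Z$, in which each point lies in at most ten members of each length. Summing $|I|^{-1}1_{\{x\in I,\,|I|\ge\theta\rho_\theta(x)\}}$ over the family and integrating gives
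\begin{equation}\label{eq:count}
\#\{\text{members that are not $\theta$-flat}\}\le C\theta^{-2}\int\frac{dx}{\rho_\theta}\le C\theta^{-q-3}E_\theta .
\end{equation}

\begin{lemma}\label{la:flat}
There is an absolute $\theta_0>0$ such that, if $I$ is $\theta$-flat with $\theta\le\theta_0$, then $\osc(u,I)\le8\theta$ and
\[
r(x,y)\ge|I|/8\qquad\text{for }x\in\tfrac12I,\ y\notin I .
\]
\end{lemma}

\begin{proof}
Let $I=[0,1]$, and call $x$ good if $\rho_\theta(x)>1/\theta$. For good $x$, both $\gamma(1)-\gamma(x)$ and $\gamma(x)-\gamma(0)$ lie in the forward cone about $u(x)$. So does their sum, whose direction we call $e$. Hence $|u(x)-e|\le2\theta$ for good $x$, and $\int_I|u-e|\le4\theta$.

Choose good points $x_-\in(0,2\theta)$ and $x_+\in(1-2\theta,1)$, and let
\[
W=\{z\in B(\gamma(\tfrac12),1):(z-\gamma(x_-))\cdot u(x_-)>0>(z-\gamma(x_+))\cdot u(x_+)\}.
\]
A point of the curve in $\overline W$ lies in the forward cone at $x_-$ and in the backward cone at $x_+$. It is therefore $C\theta$-close to the segment $[\gamma(x_-),\gamma(x_+)]$. Thus the curve meets $\partial W$ only at $x_\pm$, where it enters and leaves $W$. So $\gamma^{-1}(W)=(x_-,x_+)$. Finally, $W\supset B(\gamma(x),\frac18)$ for $x\in\frac12I$.
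\end{proof}

\begin{proposition}\label{pr:apriori}
For all intervals $I$, all $x,y$, and all balls $B\subset\R^n$ of radius $\rho$,
\begin{gather}
[u]_I^q\le C\int_Ig,\label{eq:sob}\\
|x-y|\le8\exp(CE_{\theta_0})\,r(x,y),\label{eq:dist}\\
|\gamma^{-1}(B)|\le C\rho\Big(1+\int_{\gamma^{-1}(B)}g\Big).\label{eq:ahl}
\end{gather}
Inequality \eqref{eq:sob} also holds on the whole domain.
\end{proposition}

\begin{proof}
Let $\hat v=v/|v|$. By Lemma~\ref{la:cone}, $|u(x)-\hat v(x,y)|\le2A(x,y)$ for $|y-x|<\rho_{1/2}(x)$. As $r\le|x-y|$,
\[
\int\frac{|u(x)-\hat v(x,y)|^q}{|x-y|^2}\,dy\le Cg(x)+\frac C{\rho_{1/2}(x)}\le Cg(x).
\]
Since $\hat v$ is symmetric, \eqref{eq:sob} follows.

By \eqref{eq:count}, the interval with centre $x$ and length $2^{-j}|x-y|$ is $\theta_0$-flat for some $0\le j\le CE_{\theta_0}$. Lemma~\ref{la:flat} gives \eqref{eq:dist}.

The points of $\gamma^{-1}(B)$ with $\rho_{\theta_0}\le2\rho$ satisfy $g\ge c/\rho$. Any two of the other points lie in each other's cones. So their image is a Lipschitz graph over the tangent line at one of them, and has length at most $C\rho$. This proves \eqref{eq:ahl}.
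\end{proof}

Summing \eqref{eq:ahl} over dyadic shells gives, for every $z\in\R^n$,
\begin{equation}\label{eq:tail}
\int_{\{|\gamma(y)-z|\ge\rho\}}|\gamma(y)-z|^{-2}\,dy\le C(1+E)/\rho .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:space}]
The estimates are \eqref{eq:sob} and \eqref{eq:dist}. Bi-Lipschitz curves of class $W^{1+1/q,q}$ have finite energy by \eqref{eq:phi} and \eqref{eq:hardy}. For a sequence of bounded energy, the Rellich theorem gives a subsequence whose derivatives converge a.e. Unit speed and the bi-Lipschitz bound pass to the limit, and Fatou's lemma gives lower semicontinuity.
\end{proof}

\section{Ambient isotopy and surgery}\label{s:surgery}

We use two classical facts. The knot class is locally constant in the $C^1$-topology; see \cite{BGRvdM} for references. Every knot class is a connected sum of primes in a unique way \cite{Sch}.

\subsection{Averaging}

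\begin{lemma}\label{la:avg}
For $D\ge1$ there is $\eta=\eta(D)\in(0,\frac1{100})$ with the following property. Let $\gamma$ be a $2$-Lipschitz closed or long curve. Let $\delta>0$ be a $1$-Lipschitz function, constant if $\gamma$ is closed. Assume that
\[
r(x,y)\ge\min\{|x-y|,\delta(x)\}/D,\qquad \osc(u,I)\le\eta\ \text{ for }I\subset[x-\delta(x),x+\delta(x)] .
\]
Let $X'=\delta\circ X$. Then $\gamma_\lambda(s)=\fint_s^{s+\lambda}\gamma(X(t))\,dt$ is a $C^1$-embedding for $0<\lambda\le\eta$.

If $\delta$ is constant and $r\ge|x-y|/D$ everywhere, then $\gamma_\lambda\circ X^{-1}$ satisfies the last inequality with $2D$.
\end{lemma}

\begin{proof}
We have $\gamma_\lambda'(s)=(\gamma(X(s+\lambda))-\gamma(X(s)))/\lambda$. Moreover $X'$ changes by a factor less than $2$ on intervals of length $\frac12$. Let $x=X(s)$ and $x'=X(s')$, with $\delta(x)\ge\delta(x')$.

Suppose that $|s-s'|\le100D\lambda$. The chords defining $\gamma_\lambda'$ between $s$ and $s'$ span parameter intervals of length at least $\lambda\delta(x)/2$. These lie in one interval $I$ of length at most $CD\lambda\delta(x)$. Their difference quotients are thus $CD\eta$-close to $\fint_Iu$, a vector of length at least $1/D$. For $\eta=cD^{-2}$, the curve $\gamma_\lambda$ is strictly monotone in this direction.

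If $|s-s'|>100D\lambda$, then $r(x,x')\ge50\lambda\delta(x)$. But $\gamma_\lambda(s)$ and $\gamma_\lambda(s')$ are within $4\lambda\delta(x)$ of $\gamma(x)$ and $\gamma(x')$. Both cases also give the last claim.
\end{proof}

If $\gamma$ is $C^1$, then all $\gamma_\lambda$ have the class of $\gamma$. Now let $\gamma$ be closed, bi-Lipschitz, and of class $W^{1+1/q,q}$. By \eqref{eq:bbm} the lemma applies, after scaling, with a small constant $\delta$. We define $[\gamma]$ as the class of $\gamma^t(x)=\fint_x^{x+t}\gamma$ for small $t$; compare \cite[Section~3]{BRSV}. This class does not change under small smooth perturbations of $\gamma$.

The curves $\gamma^t$ are uniformly bi-Lipschitz and converge in $W^{1+1/q,q}$. So \eqref{eq:phi} and dominated convergence give $E(\gamma^t)\to E(\gamma)$, whence
\begin{equation}\label{eq:dense}
E(\gamma)\ge m([\gamma]).
\end{equation}

\subsection{Exchanging arcs}
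All curves in this subsection are $C^1$, lie in $\R^3$, and have speed in $[\frac12,2]$. For $J=[a,b]$ put
\[
\omega(\gamma)=\sum_{s\in\{a,b\}}\int_{3J}\frac{|u(z)-u(s)|}{|z-s|}\,dz .
\]
For an arc defined on $J$ we integrate over $J$ only. If $x\le s\le y$ lie in the range of integration, then
\begin{equation}\label{eq:omega}
|v(x,y)-u(s)|\le\fint_x^y|u-u(s)|\le\omega(\gamma).
\end{equation}
Let $\omega_0=10^{-3}$. By \eqref{eq:omega}, an embedded arc with $\omega\le\omega_0$ lies in a convex body $W$. It consists of the points between the normal planes at $a$ and $b$ that are within $|J|/20$ of the chord. Closing the arc along $\partial W$ defines its knot class.

We call $J$ a \emph{cutting interval} of a closed or long curve $\gamma$ if $\omega(\gamma)\le\omega_0$ and $r(x,y)\ge|J|/10$ for $x\in J$, $y\notin3J$. We then put
\[
H=|J|\int_{y\notin3J}\dist(\gamma(y),\gamma(J))^{-2}\,dy .
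\]

\begin{lemma}\label{la:exchange}
Let $J$ be a cutting interval of $\gamma$. Let $\Xi\colon J\to\R^3$ be an embedded arc with $\omega(\Xi)\le\omega_0$ that agrees with $\gamma$ to first order at $a$ and $b$. Replacing $\gamma|_J$ by $\Xi$ gives an embedded curve $\tilde\gamma$ with
\[
E(\tilde\gamma)\le E(\gamma)-E(\gamma|_J)+E(\Xi)+C(1+H)\big(\omega(\gamma)+\omega(\Xi)\big).
\]
Moreover, $[\gamma]=K'\#[\gamma|_J]$ and $[\tilde\gamma]=K'\#[\Xi]$ for some class $K'$.
\end{lemma}

\begin{proof}
Put $w=\tilde\gamma-\gamma$, $d(x)=\dist(x,\partial J)$, and $\omega=\omega(\gamma)+\omega(\Xi)$. Then $\int_J|w'|/d\le\omega$. Hence $|w|\le\omega d$ and $\int_J|w|/d^2\le C\omega$.

Let $x\in J$ and $y\notin J$. If $y\in3J$, then $r\ge|x-y|/4$ by \eqref{eq:omega}. Otherwise $r\ge|J|/10$. It follows that $|w(x)|\le r/2$ and $\int_{y\notin J}r^{-2}dy\le C(1+H)/d(x)$. So $\tilde\gamma$ is embedded, and \eqref{eq:lip} bounds the change in the energy of these pairs.

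The rest of the curve avoids $\overline W$, again by \eqref{eq:omega} and the distance condition. Thus $\partial W$ is a decomposing sphere for both curves.
\end{proof}

\begin{lemma}\label{la:split}
Let $\gamma$ have unit speed, and let $J$ be a cutting interval for which $\omega=\omega(\gamma)$ is below a small constant. Put $\beta=\max_{s\in\{a,b\}}|u(s)-v(a,b)|\le\omega$ and
\[
\err=C(1+H)\omega+C\beta^q/\sigma .
\]
There are an \emph{outer} curve $\Gamma$, equal to $\gamma$ off $J$, and an \emph{inner} long curve $\tilde\zeta$, equal to $\gamma$ on $J$ and straight off $3J$, such that $[\tilde\zeta]=[\gamma|_J]$, $[\gamma]=[\Gamma]\#[\tilde\zeta]$, and
\[
E(\Gamma)\le E(\gamma)-E(\gamma|_J)+\err,\qquad E(\tilde\zeta)\le E(\gamma|_J)+\err .
\]
On the new pieces the derivative is $C\beta$-close to $v(a,b)$, and $\Gamma$ is affine on $\frac13J$.
\end{lemma}

\begin{proof}
Modify the affine map through $\gamma(a)$ and $\gamma(b)$ on $3J\setminus\frac13J$. This gives a long curve $\gamma^0$ that agrees with $\gamma$ to first order at $a,b$ and satisfies $|(\gamma^0)''|\le C\beta/|J|$. Its arc over $J$ is unknotted, $\omega(\gamma^0)\le C\beta$, and $E(\gamma^0)\le C\beta^q/\sigma$ by \eqref{eq:phi}. Swap the arcs of $\gamma$ and $\gamma^0$ over $J$, and apply Lemma~\ref{la:exchange} to both curves.
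\end{proof}

By \eqref{eq:omega}, the inner curve satisfies
\begin{equation}\label{eq:inner}
r(x,y)\ge|x-y|/2\ \text{ if }(x,y)\notin J^2,\qquad \osc(\tilde\zeta',I)\le C\omega\ \text{ if }I\not\subset J .
\end{equation}

Cutting intervals are found as follows. Suppose that $\osc(u,I)\le\psi\le\frac12$. By \eqref{eq:cutcost}, \eqref{eq:sob}, and Chebyshev's inequality, there is $J$ with
\begin{equation}\label{eq:choose}
\tfrac1{10}I\subset J\subset\tfrac15I,\qquad\beta\le C\psi,\qquad\omega\le C\psi\Big(\log\frac1\psi+1+\sigma E\Big).
\end{equation}
Suppose that $I$ is $\theta$-flat, with $\theta$ small in terms of $\sigma E$. Then Lemma~\ref{la:flat} shows that $J$ is a cutting interval, and \eqref{eq:tail} gives $H\le C(1+E)$. Hence
\begin{equation}\label{eq:err}
\err\le C\theta\Big(\log\frac1\theta+1+\sigma E\Big)\Big(\frac1\sigma+E\Big).
\end{equation}

\begin{lemma}\label{la:glue}
We have $m(K_0\#K_1)\le m(K_0)+\ell(K_1)$.
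\end{lemma}

\begin{proof}
Take a closed curve in $K_0$ and a long curve in $K_1$. By \eqref{eq:count}, the closed curve has arbitrarily short $\theta$-flat intervals for every $\theta$. Short arcs of a $C^1$-curve are unknotted. By Lemma~\ref{la:split} we may thus assume, at arbitrarily small cost, that the closed curve contains a segment.

Exchange the middle of this segment for a rescaled piece of the long curve. We reparametrize the straight ends of the piece so that the speeds match. As the piece exhausts the long curve, its $\omega$ tends to zero. Lemma~\ref{la:exchange} gives the claim.
\end{proof}

\section{Weak limits of minimizing sequences are minimizers: Proof of Theorem~\ref{th:min}}\label{s:min}

\begin{proposition}\label{pr:decomp}
Let $\gamma_k\colon\R/\Z\to\R^3$ be unit speed $C^1$-curves in $K$ with bounded energy. Suppose that $\gamma_k\to\gamma$ as in Theorem~\ref{th:space}, and that $g_k\,dx\rightharpoonup\nu$. Then there are finitely many atoms $x_i$ of $\nu$ and classes $K_i$ such that
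\[
K=[\gamma]\#K_1\#\cdots\#K_N,\qquad\ell(K_i)\le\nu(\{x_i\}).
\]
\end{proposition}

\begin{proof}
The $\gamma_k$ have a common bi-Lipschitz constant $D$. Let $\eta=\eta(10D)$. By \eqref{eq:bbm} and \eqref{eq:sob} there is $\eps>0$ such that $\int_Ig_k\le3\eps$ implies $\osc(u_k,I)\le\eta$. Let $x_1,\dots,x_N$ be the atoms of mass at least $\eps$. Choose $\delta$ much smaller than their distances, and such that all intervals $I$ of length at most $4\delta$ satisfy
\[
\nu(I\setminus\{x_1,\dots,x_N\})\le2\eps,\qquad\osc(u,I)\le\eta/2 .
\]

Let $\theta$ be small and $\rho\ll\delta$. By \eqref{eq:count}, each $\gamma_k$ has a $\theta$-flat interval centred at $x_i$ with length between $c_\theta\rho$ and $\rho$. Here $c_\theta>0$ is independent of $k$. Choose cutting intervals $J_{k,i}$ as in \eqref{eq:choose}, and replace all the arcs over them as in Lemma~\ref{la:split}. The bodies $W$ are disjoint, so the resulting closed curve $\Gamma_k$ and the inner curves satisfy
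\[
K=[\Gamma_k]\#[\tilde\zeta_{k,1}]\#\cdots\#[\tilde\zeta_{k,N}],\qquad E(\tilde\zeta_{k,i})\le\int_{|x-x_i|<\rho}g_k+\err .
\]
By \eqref{eq:err}, $\err\to0$ as $\theta\to0$, uniformly in $k$ and $\rho$. The proof of Lemma~\ref{la:exchange} shows that $\Gamma_k$ has bi-Lipschitz constant at most $10D$.

We claim that $\osc(\Gamma_k',I)\le\eta$ if $|I|\le2\delta$ and $k$ is large. If $I$ meets no $J_{k,i}$, this follows from the choice of $\eps$. If $I$ meets $J_{k,i}$ and $|I|\le|J_{k,i}|$, it follows from \eqref{eq:omega}. In the remaining case $|I|$ is bounded below independently of $k$, and $\fint_I|\Gamma_k'-u_k|\le C\omega$. The claim then follows because $u_k\to u$ in $L^1$.

By Lemma~\ref{la:avg}, $[\Gamma_k]=[\Gamma_k^t]$ and $[\gamma]=[\gamma^t]$ for $t=\eta\delta$. Moreover,
\[
\|\Gamma_k^t-\gamma^t\|_{C^1}\le C\big(\rho+\|\gamma_k-\gamma\|_\infty\big)/t .
\]
So $[\Gamma_k]=[\gamma]$ for small $\rho$ and large $k$. The class $K$ has only finitely many summands. We may therefore let $k\to\infty$, and then $\rho,\theta\to0$, along sequences for which $K_i=[\tilde\zeta_{k,i}]$ is fixed.
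\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:min}]
Pass to a subsequence with $g_k\,dx\rightharpoonup\nu$. By Fatou's lemma, $\nu\ge g\,dx$. Proposition~\ref{pr:decomp}, \eqref{eq:dense}, and Lemma~\ref{la:glue} give
\[
m(K)=\nu(\R/\Z)\ge E(\gamma)+\sum_i\nu(\{x_i\})\ge m([\gamma])+\sum_i\ell(K_i)\ge m(K).
\]
So equality holds throughout, and this identifies $\nu$. As $\ell(K_i)>0=\ell(O)$, each $K_i$ is nontrivial. Finally, \eqref{eq:dense} gives $E(\gamma+t\varphi)\ge m([\gamma])=E(\gamma)$ for smooth $\varphi$ and small $|t|$.
\end{proof}

\section{Regularity of critical points: Proof of Theorem~\ref{th:reg}}\label{s:reg}

We may assume that $U$ is an interval. In this section constants may depend on $n$ and $q$, and $C_\gamma$ may also depend on $\gamma$. We write $a\wedge b$ for the matrix $a\otimes b-b\otimes a$. For $|p|=1$, the vector $(a\wedge p)p$ is the projection $P_p^\perp a$ of $a$ onto $p^\perp$. Norms $\|\cdot\|_p$ of functions of two variables refer to $\mu$.

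\subsection{The Euler--Lagrange equation}
For $\Psi\in L^\infty\cap W^{1/q,q}$ put
\[
\mathcal L(\Psi)=\iint D\Phi\big(u(x),v(x,y),u(y)\big)\Big[\Psi(x),\fint_x^y\Psi,\Psi(y)\Big]\,d\mu .
\]
By Theorem~\ref{th:space} and \eqref{eq:phi}, the integral converges absolutely and $\delta E(\gamma;\varphi)=\mathcal L(\varphi')$. Also, $\mathcal L$ is continuous along bounded sequences that converge a.e.\ and in $W^{1/q,q}$.

On each component of $U\setminus\Sigma$, the functional $\mathcal L$ vanishes on test functions of mean zero. So it is given there by a constant vector, and
\begin{equation}\label{eq:L1}
|\mathcal L(\Psi)|\le C_\gamma\|\Psi\|_{L^1}.
\end{equation}
Points have zero $W^{1/q,q}$-capacity. Logarithmic cutoffs at $\Sigma$ and mollification therefore extend \eqref{eq:L1} to all $\Psi\in L^\infty\cap W^{1/q,q}$ with compact support in $U$.

Take $\Psi=Mu$, where $M\in C_c^\infty(U)$ has antisymmetric matrices as values. Since $\Phi$ is invariant under rotations, we may replace $M$ by $M-M(x)$ in the integrand. Since $\partial_{p'}\Phi$ is parallel to $u(y)$, the third argument then drops out. We obtain
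\begin{equation}\label{eq:EL}
\Big|\iint\partial_v\Phi\cdot\fint_x^yDM(x,z)\,u(z)\,dz\,d\mu\Big|\le C_\gamma\|M\|_{L^1}.
\end{equation}

\subsection{The test function}
Fix a centre in $U$, and write $B_\rho$ for intervals about it. Put $\mathcal E(\rho)=\iint_{B_\rho^2}|\bar Du|^qd\mu$, which is comparable to $[u]_{B_\rho}^q$. By \eqref{eq:bbm} there is a small $\rho_0$ such that $|v|\ge\frac12$ for $|x-y|<\rho_0$. For such pairs, $|\partial_v\Phi|\le C|\bar Du|^\sigma$.

The numbers $\Lambda=2^{k_0}\ge8$ and $\eps\in(0,1)$ will be fixed later. Let $\rho$ be so small that $2\Lambda\rho<\rho_0$, $B_{4\rho}\subset U$, and $[u]_{B_{2\Lambda\rho}}\le\eps$. Cutting off $u$ minus a mean value gives maps $f,\tilde u$ on $\R$ with
\begin{gather*}
\operatorname{supp}f\subset B_{2\rho},\qquad f-u\text{ constant on }B_\rho,\qquad[f]_\R\le C[u]_{B_{4\rho}},\\
|\tilde u|\le1,\qquad\tilde u=u\text{ on }B_{\Lambda\rho},\qquad[\tilde u]_\R\le C[u]_{B_{2\Lambda\rho}} .
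\end{gather*}
We use the Sobolev embedding $\|Df\|_p\le C[f]_\R$ for $p=2q$ and $p=q+2$, and likewise for $\tilde u$.

Let $f_t$ and $\tilde u_t$ be the convolutions with a standard mollifier supported in $[-t,t]$. Put $b_t=-t\partial_tf_t$ and $\bar u=\fint_{B_{3\rho}}\tilde u$. For $0<\tau<\rho$ define
\[
M=f_\rho\wedge\bar u+\int_\tau^\rho b_t\wedge\tilde u_t\,\frac{dt}t .
\]
This map is smooth and supported in $B_{3\rho}$.

\begin{lemma}\label{la:para}
The function $R(x,z)=DM(x,z)-Df_\tau(x,z)\wedge\tilde u(x)$ satisfies $\|R\|_q\le C[f]_\R[\tilde u]_\R$.
\end{lemma}

\begin{proof}
Since $f_\tau=f_\rho+\int_\tau^\rho b_t\,dt/t$, we have
\[
\begin{split}
R(x,z)={}&Df_\rho(x,z)\wedge(\bar u-\tilde u(x))\\
&+\int_\tau^\rho\big[b_t(z)\wedge(\tilde u_t(z)-\tilde u(x))-b_t(x)\wedge(\tilde u_t(x)-\tilde u(x))\big]\frac{dt}t .
\end{split}
\]
For the first term, note that $\|f_\rho\|_\infty+\rho\|f_\rho'\|_\infty\le C[f]_\R$. With $x$ measured from the centre, this gives $\int|Df_\rho|^q|x-z|^{-2}dz\le C[f]_\R^q\,\rho(\rho+|x|)^{-2}$. Jensen's inequality gives $\int|\tilde u-\bar u|^q\rho(\rho+|x|)^{-2}dx\le C[\tilde u]_\R^q$.

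For the second term put $o_tf(x)=\fint_{x-2t}^{x+2t}|f-f(x)|$ and $h=|x-z|$. If $t\ge h$, the bracket is at most $C\frac ht\,o_tf(x)\,o_t\tilde u(x)$. If $t<h$, it is at most
\[
C\big(o_tf(x)\,o_t\tilde u(x)+o_tf(z)\,o_t\tilde u(z)+o_tf(z)\,|D\tilde u(x,z)|\big).
\]
For $p>1$, Young's inequality on the multiplicative group gives
\[
\Big\|\int_0^\infty\min\{1,h/t\}F(t)\,\frac{dt}t\Big\|_{L^p(dh/h^2)}\le C_p\|F\|_{L^p(dt/t^2)} .
\]
Also $\|o_tf\|_{L^p(dx\,dt/t^2)}\le C\|Df\|_p$. By H\"older's inequality, the second term has norm at most $C\|Df\|_{2q}\|D\tilde u\|_{2q}$.
\end{proof}

In particular $[M]_\R\le C[f]_\R$. Hence $\|M\|_{L^q}\le C\rho^{1/q}[f]_\R$ and $\|M\|_{L^1}\le C\rho$.

\subsection{The decay estimate}

\begin{proof}[Proof of Theorem~\ref{th:reg}]
We split the integral in \eqref{eq:EL} into three parts. The pairs with $|x-y|\ge\rho_0$ contribute at most $C_\gamma\rho$.

Next consider the other pairs in $B_{2^{k+1}\rho}^2\setminus B_{2^k\rho}^2$, where $k\ge k_0$. Only those for which $[x,y]$ meets $B_{3\rho}$ matter, and they satisfy $|x-y|\ge2^{k-1}\rho$. We have $\fint_x^y|DM|\le|M(x)|+\|M\|_{L^1}/|x-y|$. On this set of pairs, the right side has $L^q(\mu)$-norm at most $C2^{-k/q}[f]_\R$. So these pairs contribute at most
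\[
C2^{-k/q}\,\mathcal E(2^{k+1}\rho).
\]

Finally, for $x,z\in B_{\Lambda\rho}$,
\[
DM\,u(z)=P_{u(x)}^\perp Df_\tau+R\,u(z)+(Df_\tau\wedge u(x))\,Du .
\]
The last two terms have $L^q(\mu)$-norm at most $C\eps[f]_\R$. We use \eqref{eq:hardy} and let $\tau\to0$. This gives
\begin{equation}\label{eq:tested}
\Big|\iint_{B_{\Lambda\rho}^2}\partial_v\Phi\cdot P^\perp_{u(x)}\bar Df\,d\mu\Big|\le C\eps\,\mathcal E(\Lambda\rho)+C\sum_{k\ge k_0}2^{-k/q}\mathcal E(2^{k+1}\rho)+C_\gamma\rho ,
\end{equation}
where the sum is restricted to $2^k\rho\le2\rho_0$.

On $B_\rho^2$ we have $P^\perp_{u(x)}\bar Df=P^\perp_{u(x)}v$, and
\[
\partial_v\Phi\cdot P^\perp_{u(x)}v=\Phi\,\big(q-(q+2)|P^\perp_{u(x)}v|^2/|v|^2\big).
\]
Moreover $|\bar Du|\le|P^\perp_{u(x)}v|+\frac12\fint_x^y|Du(x,z)|^2dz$, because $|u|=1$. So the integrand is at least
\[
c|\bar Du|^q-C|\bar Du|^{q+2}-C\fint_x^y|Du(x,z)|^{2q}\,dz .
\]
Its integral over $B_\rho^2$ is therefore at least $c\,\mathcal E(\rho)-C\eps\,\mathcal E(2\Lambda\rho)$. The integral over $B_{\Lambda\rho}^2\setminus B_\rho^2$ is bounded by $C(\mathcal E(\Lambda\rho)-\mathcal E(\rho))^{\sigma/q}\mathcal E(\Lambda\rho)^{1/q}$. By Young's inequality, \eqref{eq:tested} yields
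\[
\begin{split}
\mathcal E(\rho)\le{}&C_1\big(\mathcal E(\Lambda\rho)-\mathcal E(\rho)\big)+\tfrac14\mathcal E(\Lambda\rho)+C\eps\,\mathcal E(2\Lambda\rho)\\
&+C\sum_{k\ge k_0}2^{-k/q}\mathcal E(2^{k+1}\rho)+C_\gamma\rho ,
\end{split}
\]
with $C_1$ and $C$ independent of $\Lambda$ and $\eps$.

Add $C_1\mathcal E(\rho)$ to both sides and divide by $C_1+1$. Then fix $k_0$ large and $\eps$ small. For all small $\rho$ we obtain
\[
\mathcal E(\rho)\le\sum_{k\ge1,\ 2^k\rho\le4\rho_0}\vartheta_k\,\mathcal E(2^k\rho)+C_\gamma\rho ,
\]
where $\sum_k\vartheta_k2^{k\kappa}<1$ for some $\kappa=\kappa(n,q)\in(0,1/q)$. Taking the supremum of $\rho^{-\kappa}\mathcal E(\rho)$ over $[\rho_1,4\rho_0]$ and letting $\rho_1\to0$ gives $\mathcal E(\rho)\le C\rho^\kappa$. The constant is locally uniform in the centre. By \eqref{eq:bbm} and Campanato's theorem, $u\in C^{\kappa/q}_{\rm loc}(U)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:sym}]
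The first claim follows from Theorems~\ref{th:min} and~\ref{th:reg}. For the second, minimize $E$ among the symmetric $C^1$-curves in $K$. In Proposition~\ref{pr:decomp} the cutting intervals can be chosen symmetrically, so each $K_i$ occurs at least $p$ times. As $K$ is prime, all $K_i$ are trivial, and the limit $\gamma$ lies in $K$.

Averaging preserves the symmetry. So the proof of \eqref{eq:dense} shows that $\delta E(\gamma;\varphi)=0$ for symmetric $\varphi$. The first variation is linear and invariant under the symmetry, so it vanishes for all $\varphi$. Now apply Theorem~\ref{th:reg}.
\end{proof}

\section{Minimizers in prime knot classes: Proof of Theorem~\ref{th:prime}}\label{s:prime}

Let $K$ be prime. If $N\ge1$ in Theorem~\ref{th:min}, then $N=1$ and $[\gamma]=O$. It therefore suffices to prove that, for small $\sigma$,
\begin{equation}\label{eq:strict}
m(K)<m(O)+\ell(K).
\end{equation}
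From now on $\sigma$ is small, and $o(\cdot)$ refers to $\sigma\to0$. Constants may depend on $K$ but not on $\sigma$. For a unit speed arc $\Xi\colon[a,b]\to\R^3$ we call $|\Xi'(a)-\Xi'(b)|$ its \emph{angle}.

\subsection{Inserting a bent arc into the minimal unknot}

\begin{lemma}\label{la:insert}
Let $\Xi$ be an embedded unit speed $C^1$-arc whose angle $\alpha$ satisfies $e^{-1/(3\sigma)}\le\alpha\le\sigma^{10}$. Suppose that $\omega(\Xi)\le\alpha/\sigma$. If $\sigma$ is small, then
\[
m([\Xi])\le m(O)+E(\Xi)-\frac{\alpha}{50\sigma}+C\omega(\Xi).
\]
\end{lemma}

\begin{proof}
By Theorems~\ref{th:min} and~\ref{th:reg}, $m(O)$ is attained by a unit speed $C^1$-curve $\Gamma$ of length one. Note that $\alpha^\sigma\ge\frac12$.

\emph{Step 1: The turning of $\Gamma$ does not concentrate.} Let $e_h(x)$ be the direction of $\Gamma(x+h)-\Gamma(x)$. Put $k_1=A(x,x+h)/r$ and $k_2=A(x+h,x)/r$. Then $|e_h'|\le k_1+k_2$. Since $r\le h$ and $q<2$,
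\begin{equation}\label{eq:gauss}
E(\Gamma)=\int_0^{1/2}\!\!\int(k_1^q+k_2^q)\,r^{q-2}\,dx\,dh\ge\int_0^{1/2}h^{\sigma-1}\int(k_1^q+k_2^q)\,dx\,dh .
\end{equation}
As $\int(\Gamma(x+h)-\Gamma(x))\,dx=0$, the closed curve $e_h$ lies in no open hemisphere. So it has length at least $2\pi$, cf.\ \cite{DD}, and diameter at least $\sqrt2$. Comparison with the circle gives
\[
E(\Gamma)\le2\pi^q\int_0^{1/2}\Big(\frac{\sin\pi h}\pi\Big)^{q-2}dh\le2\pi^q\int_0^{1/2}h^{\sigma-1}dh+C .
\]
Let $\phi(k)=k^q-\pi^q-q\pi^\sigma(k-\pi)$. Then $\phi\ge0$ and $\phi(k)\ge\sigma\pi^\sigma k(\log(k/\pi)-1)$. The above gives
\[
\int_0^{1/2}h^{\sigma-1}\int\big(\phi(k_1)+\phi(k_2)\big)\,dx\,dh\le C .
\]
Hence we can fix $h\le e^{-1/\sigma}\le\alpha^3$ with $\int(\phi(k_1)+\phi(k_2))\,dx\le C\sigma$. Then $\int_{\{k_i>S\}}k_i\le C/\log S$ for large $S$.

\emph{Step 2: Choice of an arc.} Let $\eps>0$ be a small constant, to be fixed at the end. Let $G$ be the closed set where the uncentred maximal function of $\sigma g$ is at most $S$. Its complement has measure at most $C/S$. So we can fix $S=S(\eps)$ with $\int_{G^c}(k_1+k_2)\le\eps$. By \eqref{eq:bbm}, \eqref{eq:sob}, and a dyadic sum,
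\begin{equation}\label{eq:good}
\int_I\frac{|u(z)-u(s)|}{|z-s|}\,dz\le C(S|I|)^{1/q}\qquad\text{for }s\in G\cap I .
\end{equation}

Taking successive exit times, we find at least $1/\alpha$ non-overlapping intervals on whose endpoints $e_h$ differs by exactly $\alpha$. One of them has length at most $3\alpha$, and the integral of $k_1+k_2$ over its part in $G^c$ is at most $3\eps\alpha$. Shrink it to the largest subinterval $J=[a,b]$ with endpoints in $G$. By \eqref{eq:good}, for small $\sigma$,
\[
\big||u(a)-u(b)|-\alpha\big|\le4\eps\alpha,\qquad c_\eps\alpha\le|J|\le3\alpha,\qquad\omega(\Gamma)\le C_\eps\alpha .
\]
For every $h'\le\alpha^3$, \eqref{eq:good} also gives $|e_{h'}(a)-e_{h'}(b-h')|\ge\alpha/2$. By H\"older's inequality, the corresponding $k_1,k_2$ satisfy $\int_a^{b-h'}(k_1^q+k_2^q)\ge\alpha/8$. As in \eqref{eq:gauss},
\begin{equation}\label{eq:gain}
E(\Gamma|_J)\ge\frac\alpha8\cdot\frac{\alpha^{3\sigma}}\sigma\ge\frac\alpha{24\sigma}.
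\end{equation}

Let $U=[a-10\sqrt\alpha,a+10\sqrt\alpha]$. Then $\int_Ug\le20S\sqrt\alpha/\sigma\to0$, so all subintervals of $U$ are $\theta_0$-flat. Hence $r\ge|x-y|/2$ on $U^2$, and $r\ge\sqrt\alpha$ for $x\in\frac12U$, $y\notin U$.

\emph{Step 3: Matching the ends.} Rescale and move $\Xi$ so that it is defined on $J$ and agrees with $\Gamma$ to first order at $a$. After a rotation about $u(a)$, the vector $j_1=\Xi'(b)-u(b)$ satisfies $|j_1|\le C\eps\alpha$. Put $\omega=\omega(\Xi)+\omega(\Gamma)\ge\alpha$. Then $j_0=\Xi(b)-\Gamma(b)$ satisfies $|j_0|\le\omega|J|$.

Let $w=j_0\chi_0+j_1\chi_1$, with scalar $C^1$-functions $\chi_0,\chi_1$ as follows. The function $\chi_1$ is supported in $[a,b+|J|]$, with $\chi_1(b)=0$, $\chi_1'(b)=1$, and $|\chi_1''|\le C/|J|$. The function $\chi_0$ is supported in $[a,b+\sqrt\alpha]$, with $\chi_0(b)=1$ and $\chi_0'(b)=0$. It satisfies $|\chi_0''|\le C/|J|^2$ on $J$ and $|\chi_0''|\le C/\alpha$ elsewhere. Then
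\[
\|w'\|_\infty\le C\omega,\qquad\|w'\|_{L^1}\le C\omega|J|,\qquad\|\bar Dw'\|_{L^q(U^2\setminus J^2,\mu)}\le C\eps\alpha/\sigma+C\omega .
\]
In the last bound, $j_1\chi_1'$ gives the first term. The part of $j_0\chi_0'$ on $J$ gives $C\omega$, with no factor $1/\sigma$, because $J^2$ is omitted. Its remaining part gives $C\omega\sqrt\alpha/\sigma\le C\omega$.

The curves $\Gamma+tw$, $0\le t\le1$, are embedded, so $\Gamma_1=\Gamma+w$ is unknotted. We compare its energy outside $J^2$ with that of $\Gamma$. On $U^2\setminus J^2$ we use \eqref{eq:phi}, H\"older's inequality, and $[u]_U\le1$. The change there is at most $C\eps\alpha/\sigma+C\omega$. On the other pairs we use \eqref{eq:lip} and \eqref{eq:tail}. The change there is at most $C\omega|J|(1+E)/\sqrt\alpha\le C\omega$.

Now $J$ is a cutting interval of $\Gamma_1$ with $\omega(\Gamma_1)\le C\omega$ and $H\le C$. Moreover $\Xi$ agrees with $\Gamma_1$ to first order at both ends. Lemma~\ref{la:exchange} and \eqref{eq:gain} give
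\[
m([\Xi])\le m(O)+E(\Xi)-\frac\alpha{24\sigma}+C\frac{\eps\alpha}\sigma+C\omega(\Xi)+C_\eps\alpha ,
\]
with $C$ independent of $\eps$. Choose first $\eps$ and then $\sigma$ small.
\end{proof}

\subsection{Almost minimal long knots}
Put $\tau=e^{-1/\sigma}$. For each $\sigma$ fix a unit speed long curve $\zeta$ of class $K$ with $E(\zeta)\le\ell(K)+\tau$, and let $u=\zeta'$.

Let $T$ be the infimum of the total curvature among long $C^2$-curves in $K$. For a fixed unit speed $C^2$-curve, $A(x,x+h)/|h|$ tends uniformly to half the curvature. So $\sigma E$ tends to its total curvature, and
\begin{equation}\label{eq:upper}
E(\zeta)\le(T+o(1))/\sigma .
\end{equation}

Let $\eta_0=\eta(16)$. Some interval has oscillation greater than $\eta_0$. Otherwise Lemma~\ref{la:avg}, with a huge constant $\delta$, would deform $\zeta$ into a graph over its axis. We scale and shift $\zeta$ so that $[-\frac12,\frac12]$ is a shortest interval with $\osc(u,I)\ge\eta_0$.

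\begin{lemma}\label{la:inside}
There is $c_1>0$ with the following property. Suppose that Lemma~\ref{la:split} is applied to $\zeta$ with $J\supset[-\frac12,\frac12]$ and $\err\le c_1/\sigma$. Then $[\zeta|_J]=K$ and $E(\zeta)-E(\zeta|_J)\le\err+\tau$.
\end{lemma}

\begin{proof}
By \eqref{eq:bbm} and \eqref{eq:sob}, the inner curve has energy at least $c/\sigma$. So $E(\zeta|_J)>\err+\tau$ if $c_1$ is small. If the inner curve were trivial, the outer one would be a long curve in $K$ with energy less than $\ell(K)$. Since $K$ is prime, the inner curve has class $K$. Thus $E(\zeta|_J)\ge\ell(K)-\err$.
\end{proof}

\begin{lemma}\label{la:structure}
There is $P=P_\sigma\ge1/\sigma$ with $\log P=o(1/\sigma)$ such that $r\ge|x-y|/P$ for all $x,y$, and $r\ge|x-y|/2$ whenever $|x-y|\le1$ or $|x-y|\ge P$.
\end{lemma}

\begin{proof}
\emph{Step 1: A first cut.} By \eqref{eq:count}, there is a $\sigma^{10}$-flat interval centred at $0$ whose length lies between $10$ and $\exp(C\sigma^{-51})$. Cut inside it as in \eqref{eq:choose}. Then $\err\le\sigma^8$ by \eqref{eq:err}. By Lemma~\ref{la:inside}, the inner curve $\tilde\zeta$ has class $K$, and $E(\zeta)-E(\zeta|_J)\le2\sigma^8$. Its speed is $1+o(1)$, and it satisfies \eqref{eq:upper}.

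Fix a small absolute $\theta_1$. Let $Z$ consist of $0$ and the midpoints of those intervals $[k2^j,(k+8)2^j]$, $j,k\in\Z$, that are not $\theta_1$-flat for $\zeta$. By \eqref{eq:count}, $\#Z\le C/\sigma$. Let $D_0=e^{C/\sigma}$ be the bi-Lipschitz bound from \eqref{eq:dist}, and put
\[
\delta(x)=\tfrac1{100}\max\{1/D_0,\dist(x,Z)\}.
\]
The hypotheses of Lemma~\ref{la:avg} hold for $\zeta$ with $D=16$. Indeed, where the maximum is $1/D_0$, they follow from our normalization. Elsewhere they follow from Lemma~\ref{la:flat}, as all the nearby intervals above of length at most $10\delta(x)$ are flat. By \eqref{eq:inner} they also hold for $\tilde\zeta$.

So for $0<\lambda\le\sigma$, the average $\tilde\zeta_\lambda$ is a long $C^2$-curve in $K$. All these curves are straight outside one $s$-interval $S$ with
\[
|S|\le1+\int_{3J}\frac{dx}\delta\le C\,\#Z\,\log(D_0|J|)\le\sigma^{-60}.
\]

\emph{Step 2: $E_\theta(\zeta)=o(1/\sigma)$ for each fixed $\theta$.} We work with $\tilde\zeta$. For $x=X(s)$ and $y=X(s+\lambda)$ put
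\[
k_1=A(x,y)\,|\tilde\zeta'(x)|\,X'(s)/r,\qquad k_2=A(y,x)\,|\tilde\zeta'(y)|\,X'(s+\lambda)/r .
\]
The unit tangent of $\tilde\zeta_\lambda$ is the direction of the chord from $x$ to $y$. Hence
\begin{equation}\label{eq:TC}
\int_S(k_1+k_2)\,ds\ge T\qquad\text{for }0<\lambda\le\sigma .
\end{equation}
Let $F_1$ and $F_2$ be the energy densities of the pairs $(x,y)$ and $(y,x)$ with respect to $ds\,d\lambda$. We have $X'(s+\lambda)=(1+o(1))X'(s)$ and $r\le(1+o(1))\lambda X'(s)$. Therefore
\[
F_i\ge(1-o(1))\,\lambda^{\sigma-1}k_i^q .
\]
With $b=\sigma^{100}$ we have $k^q\ge b^\sigma k-b^q$, $b^\sigma=1-o(1)$, and $|S|b^q=o(1)$.

Fix $t>0$ and put $\lambda_t=e^{-t/\sigma}$. Call a pair \emph{steep} if $\lambda\le\lambda_t$ and $A>\theta/2$. For a steep pair, $k_i\ge\theta/(4\lambda)$, so $k_i^\sigma\ge e^{t/2}$ for small $\sigma$. Thus
\[
F_i\ge(1-o(1))\,\lambda^{\sigma-1}(b^\sigma k_i-b^q)+(1-e^{-t/2})\,F_i\,1_{\rm steep}.
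\]
Integrate over $S\times(0,\sigma)$, and use \eqref{eq:TC} and \eqref{eq:upper}. This shows that the steep pairs have energy $o(1/\sigma)$. Integration over $S\times(0,\lambda_t)$ shows that the pairs with $\lambda\le\lambda_t$ have energy at least $(e^{-t}T-o(1))/\sigma$. Hence
\[
\sigma E_\theta(\tilde\zeta)\le(1-e^{-t})T+o(1).
\]
Let $t\to0$, and recall that $E(\zeta)-E(\zeta|_J)\le2\sigma^8$.

\emph{Step 3: A second cut.} By Step 2 and \eqref{eq:dist}, the bi-Lipschitz constant of $\zeta$ is $e^{o(1/\sigma)}$. Fix a small constant $\theta$. By Step 2 and \eqref{eq:count}, there is a $\theta$-flat interval centred at $0$ with length between $10$ and $e^{o(1/\sigma)}$. Cut inside it, and call the new cutting interval $J$.

By Lemma~\ref{la:inside} and \eqref{eq:err}, the outer curve $\Gamma$ has energy at most $C\theta\log(1/\theta)/\sigma$. Its speed is $1+O(\theta)$. So \eqref{eq:bbm} and \eqref{eq:sob} give $\osc(\Gamma',I)\le\frac14$ for all $I$, if $\theta$ is small. Since $\int|u-\Gamma'|\le C\omega|J|$, we get $\osc(u,I)\le\frac12$ whenever $|I|\ge|J|$. For $|I|\le1$ this holds by our normalization.

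An interval with $\osc(u,I)\le\frac12$ has a chord of length at least $|I|/2$. Let $P$ be the maximum of $|J|$, $1/\sigma$, and the bi-Lipschitz constant.
\end{proof}

\subsection{Bending a long knot}
We first record an elementary inequality. Let $\zeta$ be a unit speed $C^1$-curve with $r\ge|x-y|/P$, let $e$ be a unit vector, and put $f=|u\wedge e|$. Then
\begin{equation}\label{eq:sun}
\min_\pm\int_I|u\mp e|\le CP\int_If\qquad\text{for every interval }I .
\end{equation}
To see this, choose the sign of $e$ so that $\zeta\cdot e$ is no smaller at the right end of $I$ than at the left end. Every interior point with $u\cdot e<0$ is then an endpoint of an interval $I'\subset I$ at whose ends $\zeta\cdot e$ has equal values. Such an interval satisfies $|I'|\le P\int_{I'}f$. By Vitali's covering lemma, $|\{u\cdot e<0\}\cap I|\le5P\int_If$. At all other points $|u-e|\le2f$.

\begin{lemma}\label{la:hinge}
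Let $P\ge1/\sigma$ with $\log P=o(1/\sigma)$, and put $\eps=P^{-20}$. Let $\zeta$ be a unit speed long curve with $E(\zeta)\le C/\sigma$ and $u=e$ outside $[-R,R]$, where $1\le R\le P^{1000}$. Assume that $r\ge|x-y|/P$ everywhere, that $r\ge|x-y|/2$ for $P^{-100}\le|x-y|\le P^4$, and that
\[
\int(f-\eps)_+\ge P^{-25},\qquad f=|u\wedge e| .
\]
Then there is an embedded unit speed arc $\Xi$ of class $[\zeta]$, with angle $\alpha=(1+o(1))P^{-100}$, such that
\[
\omega(\Xi)\le C\alpha,\qquad E(\Xi)\le E(\zeta)+C\alpha\log P .
\]
\end{lemma}

\begin{proof}
We shear the outgoing end of $\zeta$, starting near its last bend, in two opposite directions. The linear terms cancel in the sum of the two energies.

Put $\alpha=h_0=P^{-100}$. Choose $s_0$ with $\int_{s_0}^\infty(f-\eps)_+=P^{-25}$. We pick $s\ge s_0$ at random, with probability density $P^{25}(f(s)-\eps)_+$.

Let $L$ be the line through $\zeta(s)$ in direction $e$. For $t\ge1$ we have $\fint_s^{s+t}f\le2\eps$. By \eqref{eq:sun}, $v(s,s+t)$ is $CP\eps$-close to $\pm e$, and continuity in $t$ forces the positive sign. Thus
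\begin{equation}\label{eq:ray}
\max_{[s,s+t]}\dist(\zeta,L)\le2\eps t,\qquad(\zeta(s+t)-\zeta(s))\cdot e\ge t/2\qquad\text{for }t\ge1 .
\end{equation}

Let $\xi=P^\perp_{u(s)}e/f(s)^2$. Then $\xi\cdot u(s)=0$, $\xi\cdot e=1$, and $|\xi|=1/f(s)\le1/\eps$. Define the $C^1$-function $\phi(y)=1_{\{y>s\}}\,\xi\cdot(\zeta(y)-\zeta(s))$. For $y=s+t>s$,
\begin{equation}\label{eq:phibound}
|\phi'(y)|\le\min\Big\{\frac{|u(y)-u(s)|}\eps,\ 2+\frac{(f(y)-\eps)_+}{f(s)}\Big\},\qquad|\phi(y)|\le2t+P^{-5}.
\end{equation}
Fix a unit vector $e'\perp e$, and put $\zeta^\pm=\zeta\pm\alpha\phi e'$ on $J=[-R/\alpha,R/\alpha]$. Since $|\alpha\phi'|\le P^{-80}$, these arcs are isotopic to $\zeta|_J$ through embedded arcs with $\omega\le C\alpha$. Their end tangents are $e$ and $e\pm\alpha e'$. It suffices to find $s$ with
\begin{equation}\label{eq:second}
E(\zeta^+)+E(\zeta^-)-2E(\zeta|_J)\le C\alpha\log P .
\end{equation}
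Then one of the two arcs, parametrized by arclength, is as required.

Pairs to the left of $s$ contribute nothing to \eqref{eq:second}. Pairs to the right of $s$ are moved by a linear map that is $\alpha/\eps$-close to the identity. They contribute at most $C(\alpha/\eps)^2E(\zeta)\le\alpha$.

Now let $x<s<y=s+t$, and consider both $(x,y)$ and $(y,x)$. The relative size of the perturbation is
\[
\varrho=\alpha\big(|\phi'(y)|+|\phi(y)|/r\big)\le2P^{-79}.
\]
If the pair has $A\ge\eps$, the second difference of the integrand is at most $C(\varrho/\eps)^2A^q/r^2$. These pairs contribute at most $CP^{-118}E(\zeta)\le\alpha$. For the pairs with $A<\eps$ we use the bound $C\varrho/r^2$ from \eqref{eq:lip}. There are four cases.

\emph{Case 1: $t\le h_0$.} We use $r\ge(y-x)/P$ and the first bound for $\phi'$. The contribution is at most
\[
C\alpha P^{23}\int_0^{h_0}|u(s+t)-u(s)|\,\frac{dt}t .
\]
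By \eqref{eq:bbm}, \eqref{eq:sob}, and $R^\sigma\le2$, we have $\int|u(s+t)-u(s)|\,ds\le Ct^{1/q}$. So the expected contribution is at most $C\alpha P^{48}h_0^{1/q}\le C\alpha$.

\emph{Case 2: $h_0\le t\le1$.} The pairs with $y-x>P^4$ contribute at most $C\alpha$, by \eqref{eq:phibound} and $r\ge(y-x)/P$. The others have $r\ge(y-x)/2$. They contribute at most
\[
C\alpha\int_0^1\frac{|\phi'(s+t)|}{\max\{t,h_0\}}\,dt\le C\alpha\log P+\frac{C\alpha}{f(s)}\int_0^1\frac{(f(s+t)-\eps)_+}{\max\{t,h_0\}}\,dt .
\]
The density of $s$ is at most $P^{25}f(s)$, and $\int_{s_0}^\infty(f-\eps)_+=P^{-25}$. So the last term has expectation at most $C\alpha\log P$.

\emph{Case 3: $t\ge1$ and $f(y)>2\eps$.} These $y$ form a set of measure at most $P^{-5}$, over which $\int|\phi'|\le3P^{-5}$. Also $|\phi(y)|/r\le3P$ and $\int_{x<s}r^{-2}dx\le P^2$. The contribution is at most $C\alpha$.

\emph{Case 4: $t\ge1$ and $f(y)\le2\eps$.} Here $\varrho\le C\alpha(1+t/r)$. We show that each dyadic range $\lambda\le r<2\lambda$ contributes at most $C\alpha$. There are at most $C\log P$ such ranges. In each of them $y-x\le2P\lambda$, so $\dist(\zeta(y),L)\le4P\eps\lambda$.

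Suppose first that $\dist(\zeta(x),L)>P^{-10}\lambda$. Then $A(y,x)>\eps$. If $A(x,y)<\eps$, then $\zeta(y)$ is $4P\eps\lambda$-close both to $L$ and to the tangent line at $x$. This forces the two lines to make an angle of at least $cP^{-10}$. For fixed $x$, these points $\zeta(y)$ thus lie in a set of diameter $CP^{-9}\lambda$, and the corresponding $y$ have measure at most $CP^{-8}\lambda$. The contribution is at most
\[
C\alpha P\cdot\lambda^{-2}\cdot P\lambda\cdot P^{-8}\lambda\le C\alpha .
\]

Suppose now that $\dist(\zeta(x),L)\le P^{-10}\lambda$. We claim that $(\zeta(x)-\zeta(s))\cdot e\le\lambda$. If this number is positive, \eqref{eq:ray} yields $y'\in[s,s+4P\lambda]$ with $\zeta(y')\cdot e=\zeta(x)\cdot e$ and $r(x,y')\le2P^{-10}\lambda$. Then $y'-s\le y'-x\le2P^{-9}\lambda$, which proves the claim.

By \eqref{eq:ray} it follows that $t\le6\lambda$, so $\varrho\le C\alpha$. The point $\zeta(x)$ lies in a tube about $L$ of radius $P^{-10}\lambda$ and length $C\lambda$. Cover this tube by $CP^{10}$ balls of radius $2P^{-10}\lambda$ with bounded overlap. By \eqref{eq:ahl}, the corresponding $x$ have measure at most $C\lambda+CP^{-10}\lambda E(\zeta)\le C\lambda$. The contribution is again at most $C\alpha$.

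Altogether \eqref{eq:second} holds in expectation, and hence for some $s$.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{th:prime}]
Let $\zeta$ and $P$ be as in Lemma~\ref{la:structure}. We construct an arc $\Xi$ of class $K$ whose angle $\alpha$ satisfies
\begin{equation}\label{eq:goal}
\begin{gathered}
cP^{-300}\le\alpha\le CP^{-15},\\
\omega(\Xi)\le C\alpha\log P,\qquad E(\Xi)\le\ell(K)+C\alpha\log P .
\end{gathered}
\end{equation}
Since $\log P=o(1/\sigma)$, Lemma~\ref{la:insert} then gives \eqref{eq:strict}.

By Lemma~\ref{la:structure}, every $J$ with $|J|\ge P$ and $\omega\le\omega_0$ is a cutting interval of $\zeta$ with $H\le C$. Put $\psi(R)=\osc(u,[-R,R])$. This function is continuous, equals $\eta_0$ at $\frac12$, and tends to zero at infinity. Let $R_0\ge\frac12$ be the largest radius with $\psi(R_0)=P^{-15}$, and put $R_1=P^{700}R_0$.

\emph{Case 1: $\psi(R_1)\le P^{-300}$.} Cut inside $[-R_1,R_1]$ as in \eqref{eq:choose}. Then $\err\le P^{-290}$. By Lemma~\ref{la:inside}, the inner curve has class $K$ and energy at most $\ell(K)+2P^{-290}$. Parametrize it by arclength, and let $e$ be the direction of its ends. By \eqref{eq:inner}, it inherits the bounds of Lemma~\ref{la:structure}.

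By \eqref{eq:sun}, the mean of $f=|u\wedge e|$ over $[-R_0,R_0]$ is at least $cP^{-16}$. So $\int(f-P^{-20})_+\ge P^{-20}R_0$. Take as new unit of length $R_0$ if $R_0\ge P^{101}$, and $P^{-4}$ otherwise. In either case all the hypotheses of Lemma~\ref{la:hinge} hold, and that lemma gives \eqref{eq:goal}.

\emph{Case 2: $\psi(R_1)>P^{-300}$.} In this case the ends of $\zeta$ are already bent. Let $R\ge R_0$ maximize $\psi(R)\min\{R/R_1,R_1/R\}^{1/2}$, and put $\psi=\psi(R)$. Then $R\ge P^{100}R_0$, $P^{-300}\le\psi\le P^{-15}$, and
\begin{equation}\label{eq:doubling}
\psi(R')\le\psi\,\max\{R/R',R'/R\}^{1/2}\qquad\text{for }R'\ge R_0 .
\end{equation}

Let $I=[-R,R]$ and $I'=\frac1kI$. Summing \eqref{eq:doubling} over dyadic radii gives $\fint_{I'}|u-\fint_Iu|\le Ck^{1/2}\psi$. We can therefore fix a large constant $k$ such that the pairs with a point in $I'$ contribute at most $\psi/2$ to $\osc(u,I)$. Let $I_-$ and $I_+$ be the two components of $I\setminus I'$. By the triangle inequality,
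\begin{equation}\label{eq:first}
\fint_{I_-}\fint_{I_+}|u(a)-u(b)|\,db\,da\ge\psi/3 .
\end{equation}

Cut inside $I'$ as in \eqref{eq:choose}. Then $\err\le C\psi/\sigma$, so Lemma~\ref{la:inside} gives $\int_{I_\pm}g\le C\psi/\sigma$. By \eqref{eq:bbm} and \eqref{eq:sob}, all subintervals of $I_\pm$ have oscillation at most $C\psi^{1/q}\le C\psi$. The John--Nirenberg inequality now gives
\[
\fint_{I_-}\fint_{I_+}|u(a)-u(b)|^2\,db\,da\le C\psi^2 .
\]
Together with \eqref{eq:first}, this shows that $c\psi\le|u(a)-u(b)|\le C\psi$ for a fixed positive fraction of the pairs $(a,b)\in I_-\times I_+$.

Apply \eqref{eq:cutcost} on $3I$, using \eqref{eq:doubling} and Chebyshev's inequality. We find such a pair for which $J=[a,b]$ has $\omega\le C\psi\log P$. By Lemma~\ref{la:inside}, the arc $\Xi=\zeta|_J$ has class $K$. Its energy is at most $\ell(K)+\tau$, so \eqref{eq:goal} holds.

This proves \eqref{eq:strict} for all small $\sigma$. Hence $N=0$ in Theorem~\ref{th:min}, and the limit is a minimizer in $K$. It is of class $C^{1,\alpha}$ by Theorem~\ref{th:reg}.
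\end{proof}

\begin{thebibliography}{99}

\bibitem{BGRvdM} S. Blatt, A. Gilsbach, P. Reiter, H. von der Mosel, \emph{Stability of knot equivalence at low regularity, and symmetric critical knots for the M\"obius energy}, arXiv:2512.02998.

\bibitem{BR} S. Blatt, P. Reiter, \emph{Regularity theory for tangent-point energies: the non-degenerate sub-critical case}, Adv. Calc. Var. 8 (2015), 93--116.

\bibitem{BRS16} S. Blatt, P. Reiter, A. Schikorra, \emph{Harmonic analysis meets critical knots}, Trans. Amer. Math. Soc. 368 (2016).

\bibitem{BRS19} S. Blatt, P. Reiter, A. Schikorra, \emph{On O'Hara knot energies I: Regularity for critical knots}, arXiv:1905.06064.

\bibitem{BRSV} S. Blatt, P. Reiter, A. Schikorra, N. Vorderobermeier, \emph{Scale-invariant tangent-point energies for knots}, J. Eur. Math. Soc. 27 (2025), 1929--2035; arXiv:2104.10238.

\bibitem{Bony} J.-M. Bony, \emph{Calcul symbolique et propagation des singularit\'es pour les \'equations aux d\'eriv\'ees partielles non lin\'eaires}, Ann. Sci. \'Ecole Norm. Sup. 14 (1981).

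\bibitem{BBM} J. Bourgain, H. Brezis, P. Mironescu, \emph{Limiting embedding theorems for $W^{s,p}$ when $s\uparrow1$ and applications}, J. Anal. Math. 87 (2002).

\bibitem{BC} H. Brezis, J.-M. Coron, \emph{Large solutions for harmonic maps in two dimensions}, Comm. Math. Phys. 92 (1983).

\bibitem{BO} G. Buck, J. Orloff, \emph{A simple energy function for knots}, Topology Appl. 61 (1995).

\bibitem{DLR} F. Da Lio, T. Rivi\`ere, \emph{Three-term commutator estimates and the regularity of $1/2$-harmonic maps into spheres}, Anal. PDE 4 (2011).

\bibitem{DD} E. D\"ohrer, A. Dohmen, \emph{A Fenchel theorem for Gauss maps and uniqueness of minimizers of nonlocal curvature energies}, arXiv:2604.02042.

\bibitem{FHW} M. H. Freedman, Z.-X. He, Z. Wang, \emph{M\"obius energy of knots and unknots}, Ann. of Math. 139 (1994), 1--50.

\bibitem{GM} O. Gonzalez, J. H. Maddocks, \emph{Global curvature, thickness, and the ideal shapes of knots}, Proc. Natl. Acad. Sci. USA 96 (1999).

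\bibitem{H} F. H\'elein, \emph{Harmonic maps, conservation laws and moving frames}, 2nd ed., Cambridge University Press, 2002.

\bibitem{KS} R. Kusner, J. M. Sullivan, \emph{M\"obius energies for knots and links, surfaces and submanifolds}, in: Geometric Topology (Athens, GA, 1993), Amer. Math. Soc., 1997.

\bibitem{MS} K. Mazowiecka, A. Schikorra, \emph{Minimal $W^{s,n/s}$-harmonic maps in homotopy classes}, arXiv:2006.07138.

\bibitem{OH} J. O'Hara, \emph{Energy of a knot}, Topology 30 (1991), 241--247.

\bibitem{S} A. Schikorra, \emph{Integro-differential harmonic maps into spheres}, Comm. Partial Differential Equations 40 (2015).

\bibitem{Sch} H. Schubert, \emph{Die eindeutige Zerlegbarkeit eines Knotens in Primknoten}, S.-B. Heidelberger Akad. Wiss. Math.-Nat. Kl. (1949).

\bibitem{SvdM} P. Strzelecki, H. von der Mosel, \emph{Tangent-point self-avoidance energies for curves}, J. Knot Theory Ramifications 21 (2012).

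\end{thebibliography}

\end{document}
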